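\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bl}{\mathbb{L}}
\newcommand{\p}{\mathbb{P}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}
\title[Analytic torsion of Hilbert schemes of points.]{Analytic torsion of Hilbert schemes of points on K3 surfaces with involution.}
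\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Yoshikawa's analytic torsion invariant to hyperk\"ahler manifolds with an antisymplectic involution, in every dimension. We determine it up to a constant on the Hilbert scheme of $n$ points of a K3 surface with involution, for every $n$ and all $75$ deformation types. It is a power of the norm of a Borcherds product times a Siegel modular form, and the exponents have an explicit generating series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{Analytic torsion and antisymplectic involutions.}
Let $X$ be a compact complex manifold with a holomorphic involution $\iota$ and an invariant K\"ahler metric $g$. For an equivariant Hermitian holomorphic bundle $E$, let $\Box_q$ be the Dolbeault Laplacian on $E$-valued $(0,q)$-forms. The \emph{equivariant analytic torsion} of $E$ is
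\[T_\iota(E):=\exp\Big(-\sum_q(-1)^qq\,\zeta_q'(0)\Big),\qquad \zeta_q(z):=\sum_{\mu>0}\mu^{-z}\,\mathrm{Tr}\big(\iota|_{\ker(\Box_q-\mu)}\big).\]
We write $T(E)$ when $\iota$ is the identity.

Let $S$ be a K3 surface and let $\iota$ be \emph{antisymplectic}, i.e. $\iota^*=-1$ on $H^{2,0}(S)$. The fixed locus $C$ is a smooth curve, possibly disconnected or empty. The \emph{type} of $(S,\iota)$ is the invariant lattice $M\subset H^2(S,\bz)$. Denote by $r$ its rank, so that $\chi(C)=2r-20$. There are $75$ types \cite{Ni}. The lattice $\Lambda:=M^\perp$ is $2$-elementary of signature $(2,20-r)$. Let $\Omega_\Lambda$ be its period domain. The quotient $\cm:=O(\Lambda)\backslash\Omega_\Lambda$ is irreducible of dimension $20-r$. The \emph{discriminant} is the image in $\cm$ of the hyperplanes $\delta^\perp$ with $\delta\in\Lambda$, $\delta^2=-2$. Its complement $\cm^\circ$ is the moduli space of pairs of type $M$ (see \cite{Y1}).

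For an invariant Ricci-flat metric, Yoshikawa defined
\begin{equation}\label{yos}
\tau_M(S,\iota):=\Vol(S)^{\frac{14-r}4}\,T_\iota(\mo_S)\,\Vol(C)\,T(\mo_C),
\end{equation}
where $\Vol(C)$ is the product of the volumes of the components of $C$.

\begin{thm}[Yoshikawa \cite{Y1}, Ma--Yoshikawa \cite{MY}]\label{known}
The number $\tau_M(S,\iota)$ does not depend on the metric. For every type, a nonzero power of $\tau_M$ is a constant multiple of the product of the Petersson norms of an explicit Borcherds product on $\Omega_\Lambda$ and of a Siegel modular form evaluated at the period of $C$.
\end{thm}

Imaike \cite{Im1} constructed an analogous invariant for fourfolds of $K3^{[2]}$-type from the torsion of the cotangent bundle. He compared it with $\tau_M$ on Hilbert squares for some types $M$ in \cite{Im2}, and with a BCOV invariant in \cite{Im3}. These works stop at dimension four. To our knowledge the following problem has remained open.

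\begin{prob}\label{problem}
Extend $\tau_M$ to hyperk\"ahler manifolds with an antisymplectic involution in all dimensions, and determine the extension on the Hilbert schemes $(S^{[n]},\iota^{[n]})$ for all $n$ and all types.
\end{prob}

\subsection{Results.}
For $(X,\iota,g)$ of pure dimension $d$, let $V^k_\pm$ be the Gram determinant, in the $L^2$ metric, of a basis of the $(\pm1)$-eigenlattice of $H^k(X,\bz)/\mathrm{torsion}$. Put
\[\ct(X,\iota,g):=\prod_pT_\iota(\Omega^p_X)^{(-1)^p(p-d/2)}\cdot\prod_k\big(V^k_+/V^k_-\big)^{(-1)^k(k-d)/2}.\]
This is an equivariant form of the BCOV torsion. The normalization by covolumes comes from \cite{FLY} and \cite{EFM}.

Now let $X$ be hyperk\"ahler of dimension $2n$ and let $\iota$ be antisymplectic. The fixed locus $L$ is Lagrangian or empty. Let $\eta$ be a holomorphic volume form, $|\eta|_g$ its pointwise norm, and $\|\eta\|^2:=|\int_X\eta\wedge\bar\eta|$. Define
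\begin{equation}\label{deftau}
\tau(X,\iota):=\ct(X,\iota,g)\,\ct(L,\mathrm{id},g)^2\exp\Big(-\frac14\int_Lc_n(L,g)\log\frac{|\eta|_g^2}{\|\eta\|^2}\Big).
\end{equation}

\begin{thm}\label{intro1}
For every compact irreducible hyperk\"ahler manifold $X$ with an antisymplectic involution $\iota$, the number $\tau(X,\iota)$ is independent of $g$ and $\eta$.
\end{thm}

The variation of $\tau$ in families is given in Proposition \ref{variation}, and its logarithmic growth in one-parameter degenerations is given in Theorem \ref{degen}.

Define integers $a_n(r)$ by
\begin{equation}\label{an}
\sum_{n\geq1}a_n(r)q^n:=Z_r(q)A(q),
\end{equation}
where
\[Z_r(q):=\prod_{k\geq1}(1-q^{2k-1})^{20-2r}(1-q^{2k})^{-r-2},\qquad A(q):=\sum_{k\geq1}\frac{kq^k}{1-q^{2k}}.\]
For instance $a_1=1$, $a_2=2(r-9)$ and $a_3=2r^2-34r+156$.

\begin{thm}\label{main}
For each of the $75$ types $M$ and each $n\geq1$ there is a constant $c_{M,n}>0$ such that, for all $(S,\iota)$ of type $M$,
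\[\tau(S^{[n]},\iota^{[n]})=c_{M,n}\,\tau(S,\iota)^{a_n(r)}.\]
\end{thm}

Theorem \ref{intro1} and the next corollary solve Problem \ref{problem}. As in Theorem \ref{known}, the constants are not evaluated.

\begin{coro}\label{intro2}
Up to a positive factor depending only on $M$ and $n$,
\[\tau(S^{[n]},\iota^{[n]})=\tau_M(S,\iota)^{-2a_n(r)}.\]
In particular $\tau(S^{[n]},\iota^{[n]})$ is a constant multiple of a power of the product of Petersson norms in Theorem \ref{known}.
\end{coro}
\begin{proof}
By Theorem \ref{main} we may assume $n=1$. Take $g$ Ricci-flat. Then $\eta$ has constant norm and identifies $\Omega^2_S$ with $\mo_S$, changing the sign of the action. So $T_\iota(\Omega^2_S)=T_\iota(\mo_S)^{-1}$. Serre duality gives $T(\Omega^1_C)=T(\mo_C)$. Up to constants, $V^0_+$ is the volume and the Gram determinant in top degree is its inverse. Thus, up to constants,
\[\ct(S,\iota,g)=\big(T_\iota(\mo_S)\Vol(S)\big)^{-2},\qquad \ct(C,\mathrm{id},g)=\big(T(\mo_C)\Vol(C)\big)^{-1}.\]
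The last factor of (\ref{deftau}) is a constant times $\Vol(S)^{\chi(C)/4}$. Since $-2+\chi(C)/4=(r-14)/2$, comparison with (\ref{yos}) finishes the proof.
\end{proof}

\subsection{Notations \& Conventions.}
\begin{itemize}
\item All metrics are invariant, and $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

\item Over the fixed locus an equivariant bundle splits as $E=E^+\oplus E^-$. If $\nu_j$ are the Chern roots of $E^-$, then
\[\ch_\iota(E):=\ch(E^+)-\ch(E^-),\qquad \Td_\iota(E):=\Td(E^+)\prod_j(1+e^{-\nu_j})^{-1}.\]

\item For a characteristic form $\phi$, the Bott--Chern class $\widetilde\phi(h,h')$ is taken modulo $\partial$- and $\bar\partial$-exact forms \cite{BGS1}. It is normalized by $-dd^c\widetilde\phi(h,h')=\phi(h)-\phi(h')$, so $\widetilde{c_1}(h,h')=\log(h/h')$ on a line bundle. It is additive under successive changes of metric, and
\[\widetilde{\phi\psi}(h,h')=\widetilde\phi(h,h')\psi(h)+\phi(h')\widetilde\psi(h,h').\]

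\item For $E$ of rank $d$ we put $\xi(E):=\sum_p(-1)^p(p-\frac d2)\wedge^pE$. Statements about half-integral powers of lines are understood after squaring.

\item In a $\lambda$-ring with Adams operations $\psi^k$ we put $\Exp(f):=\exp(\sum_k\psi^kf/k)$, where $\psi^kq=q^k$.
\end{itemize}

We prove Theorem \ref{main} by showing that the logarithm of the ratio of the two sides is pluriharmonic and has no poles. Its poles along the discriminant are governed by two universal power series. In the manner of \cite{EGL}, we determine each series on one special geometry.

In \S 2 we recall Quillen metrics and prove Theorem \ref{intro1}. In \S 3 we express the growth of $\tau$ through Euler characteristics. Hilbert schemes enter in \S 4: the curvature is computed in \S 4.1, the universal series are constructed in \S 4.2, and \S 4.3 completes the proof.

\section{The set-up on equivariant Quillen metrics.}

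For an equivariant bundle $E$ on $X$ let
\[\lambda(E):=\bigotimes_q\big(\det H^q(X,E)_+\otimes\det H^q(X,E)_-^{-1}\big)^{(-1)^q}.\]
A K\"ahler metric $g$ and a metric $k$ on $E$ define the Quillen metric $\|\cdot\|^2_{g,k}:=T_\iota(E)\|\cdot\|^2_{L^2}$. For an arbitrary Hermitian metric $h$ on $TX$ we put
\begin{equation}\label{nonk}
\log\|\cdot\|^2_{h,k}:=\log\|\cdot\|^2_{g,k}+\int_{X^\iota}\widetilde{\Td_\iota}(h,g)\ch_\iota(E,k).
\end{equation}
More generally, $(TX,h)$ may be replaced by a virtual Hermitian bundle $F$ related to $TX$ by short exact sequences. Using the Bott--Chern class of these sequences in (\ref{nonk}) we get a metric $\|\cdot\|_{F,k}$.

We need three known results. They are usually stated for K\"ahler metrics, and (\ref{nonk}) gives the forms below. By the first one, (\ref{nonk}) is independent of $g$.

\smallskip
\noindent\textbf{(Q1) Anomaly formula} (\cite[Theorem 2.5]{Bi1}).
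\[\log\frac{\|\cdot\|^2_{h,k}}{\|\cdot\|^2_{h',k'}}=\int_{X^\iota}\widetilde{\Td_\iota\ch_\iota}\big((h,k),(h',k')\big).\]

\noindent\textbf{(Q2) Curvature formula} (\cite{BGS1}, \cite{Ma}). In a smooth projective family with a fibrewise involution, $\|\cdot\|_{h,k}$ is a smooth metric on $\lambda(E)$. Its first Chern form is the $(1,1)$-part of the integral of $\Td_\iota(TX,h)\ch_\iota(E,k)$ over the fixed loci of the fibres.

\smallskip
\noindent\textbf{(Q3) Immersion formula} (\cite[Theorem 0.1]{Bi1}, with the current of a Koszul complex computed in \cite{BGS2}). Let $\cx$ be compact K\"ahler with an involution. Let $N$ be an equivariant Hermitian line bundle with trivial action over $\cx^\iota$, and let $\ell$ be an invariant section with smooth zero divisor $X$. Put $F:=T\cx|_X-N|_X$. For $(E,k)$ on $\cx$, identify $\lambda(E|_X)$ with $\lambda(E)\otimes\lambda(E\otimes N^{-1})^{-1}$, and let $\|\cdot\|_\cx$ be the Quillen metric of the latter line. Then
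\[\log\|\cdot\|^2_{F,k}=\log\|\cdot\|^2_{\cx}-\int_{\cx^\iota}\frac{\Td_\iota(T\cx)\ch_\iota(E)}{\Td(N)}\log\|\ell\|^2+R,\]
where $R$ is a linear combination of characteristic numbers.

\begin{lemma}\label{psi}
Let $T$ be an equivariant bundle over a fixed component, with $T^+$ of rank $\rho$. Put $\Psi(T):=\Td_\iota(T)\ch_\iota(\xi(T^\vee))$. Then, also on the level of Chern forms,
\[\Psi(T)=-c_{\rho-1}(T^+)-c_\rho(T^+)\Big(\frac{c_1(T^+)}{12}+\frac{c_1(T^-)}4\Big)+(\text{terms of degree}\geq\rho+3).\]
\end{lemma}
\begin{proof}
Let $x_i,\nu_j$ be the Chern roots of $T^+,T^-$, and let $d$ be the rank of $T$. Then $\Psi(T)$ is the derivative at $y=1$ of
\[y^{-d/2}\prod_i\frac{x_i(1-ye^{-x_i})}{1-e^{-x_i}}\prod_j\frac{1+ye^{-\nu_j}}{1+e^{-\nu_j}}.\]
This derivative equals $-\frac12\big(\prod_ix_i\big)\big(\sum_i\coth\frac{x_i}2+\sum_j\tanh\frac{\nu_j}2\big)$. Expanding gives the lemma.
\end{proof}

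Write $\lambda_X:=\lambda(\xi(\Omega^1_X))$. Let $\|\cdot\|_h$ be its metric (\ref{nonk}), with the metrics on $\Omega^p_X$ induced by $h$. The \emph{Hodge metric} on $\lambda_X$ is
\[\|\cdot\|^2_H:=\|\cdot\|^2_{L^2}\prod_k\big(V^k_+/V^k_-\big)^{-(-1)^k(k-d)/2}.\]
It does not depend on the K\"ahler metric. Indeed, suppose a change of $g$ multiplies the squared norm on $\det H^{p,q}_\pm$ by $\mu_{p,q}$. Conjugation gives $\mu_{p,q}=\mu_{q,p}$, so
\[\sum_{p+q=k}\Big(p-\frac d2\Big)\log\mu_{p,q}=\frac{k-d}2\sum_{p+q=k}\log\mu_{p,q},\]
and the last sum is the change of $\log V^k_\pm$.

We can therefore put $\ct(X,\iota,h):=\|\cdot\|^2_h/\|\cdot\|^2_H$ for any Hermitian metric $h$. For K\"ahler metrics this is the earlier definition. So (\ref{deftau}) makes sense for every $h$.

\begin{proof}[Proof of Theorem \ref{intro1}]
Independence of $\eta$ is clear. We prove independence of $h$ among all Hermitian metrics. Along $L$ we have $TX^+=TL$, and $c_1(TX^-)=-c_1(K_X)-c_1(L)$. Give $TL$ the trivial action. By Lemma \ref{psi},
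\begin{equation}\label{cancel}
\big[\Psi(TX)+2\Psi(TL)\big]_{n+1}=\tfrac14c_1(K_X)c_n(L).
\end{equation}
By (Q1), the values of $\log\big(\ct(X,\iota,\cdot)\ct(L,\mathrm{id},\cdot)^2\big)$ at $h$ and $h'$ differ by
\[\frac14\int_L\Big(\log\frac{|\eta|^2_h}{|\eta|^2_{h'}}\,c_n(L,h)-dd^c\log|\eta|^2_{h'}\wedge\widetilde{c_n}(h,h')\Big).\]
After integration by parts this is
\[\frac14\int_L\big(c_n(L,h)\log|\eta|^2_h-c_n(L,h')\log|\eta|^2_{h'}\big).\]
Since $\int_Lc_n(L,h)=\chi(L)$, this cancels the change of the last factor in (\ref{deftau}).
\end{proof}

For a smooth projective family with fibres $(X,\iota)$, equip the Hodge bundles with the $L^2$ metrics of a polarization, and define a $(1,1)$-form on the base by
\[\omega_\iota(X):=\sum_{p,q}(-1)^{p+q}p\,\big(c_1(H^{p,q}_+)-c_1(H^{p,q}_-)\big).\]
We write $\omega(X)$ when $\iota$ is the identity. The $V^k_\pm$ are locally constant for such metrics, and $\sum_{p+q=k}c_1(H^{p,q}_\pm)=0$. Hence $\omega_\iota(X)=c_1(\lambda_X,\|\cdot\|_H)$.

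\begin{prop}\label{variation}
In a smooth projective family of hyperk\"ahler manifolds with antisymplectic involution, $\tau$ is a smooth function, and
\[dd^c\log\tau=\omega_\iota(X)+2\omega(L)-\frac{\chi(L)}4c_1(H^{2n,0}).\]
\end{prop}
\begin{proof}
By (Q2) and (\ref{cancel}),
\[dd^c\log\big(\ct(X,\iota,h)\ct(L,\mathrm{id},h)^2\big)=\omega_\iota(X)+2\omega(L)-\frac14\int_Lc_1(K_X)c_n(L),\]
where the bundles are the relative ones and $\int_L$ is the fibre integral. The last factor of (\ref{deftau}) contributes $\frac14\int_Lc_1(K_X)c_n(L)-\frac{\chi(L)}4c_1(H^{2n,0})$.
\end{proof}

\section{Some formulas for degenerations.}

For a function $f$ on a punctured disc with coordinate $s$, we write $f\sim a$ if
\[\int_0^{2\pi}\big|f(te^{i\theta})-a\log t^2\big|\,d\theta=o(|\log t|)\qquad(t\to0).\]
If $f$ is harmonic and $f\sim a$, then its Fourier expansion shows that $f-a\log|s|^2$ extends harmonically over $0$.

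\begin{lemma}\label{order}
(1) If $\mu$ is a finite signed measure on a small disc, then $\int\log|w-s|^2d\mu(w)\sim\mu(\{0\})$.

(2) Let $\pi$ be a proper flat map from a complex manifold $W$ of dimension $n+1$ to a disc, smooth outside $\pi^{-1}(0)$. Let $D$ be a divisor supported in $\pi^{-1}(0)$, let $s_D$ be the canonical section of $\mo(D)$, and choose a smooth metric on $\mo(D)$. For a closed smooth $(n,n)$-form $\Theta$,
\[\int_{W_s}\Theta\log\|s_D\|^2\sim\int_D\Theta.\]
\end{lemma}
\begin{proof}
For $t,|w|<\frac12$, the mean of $\big|\log|w-s|^2\big|$ over $|s|=t$ is $|\log\max(t,|w|)^2|$. Divide by $|\log t^2|$ and apply dominated convergence to the part of $\mu$ outside $0$. This gives (1).

In (2), the Poincar\'e--Lelong formula shows that $dd^c$ of the fibre integral is $(\int_D\Theta)\delta_0-\pi_*(\Theta\,c_1(\mo(D)))$. The second term is a locally finite measure without atoms. So the fibre integral is the sum of a harmonic function and a potential as in (1).
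\end{proof}

A \emph{good model} is a smooth projective variety $\cx$ with an involution $\iota$ and an invariant morphism $\pi:\cx\to B$ onto a smooth curve with a point $0$, satisfying two conditions. First, the general fibre $X_s$ is hyperk\"ahler of dimension $2n$, and $\iota$ is antisymplectic on it. Second, the fibre over $0$ and all singular fibres have simple normal crossings, and each of their components is invariant or disjoint from its image.

Write $\pi^*(0)=\sum_{i=1}^mm_iD_i$, where the $D_i$ are the $\iota$-orbits of components. They are smooth invariant divisors. Put $D:=\sum D_i$. At a fixed point $x\in D$ there are coordinates which diagonalize $\iota$ and in which each $D_i\ni x$ is $\{z_i=0\}$. Define signs $\epsilon_i$ at $x$ by $\iota^*z_i=\epsilon_iz_i$.

Let $E$ be the relative cotangent bundle with logarithmic poles along $D$ and the singular fibres. It is an equivariant vector bundle on $\cx$. Put $T:=E^\vee$.

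Suppose the monodromies around $0$ on $H^*(X_s)$ and $H^*(L_s)$ are unipotent. Then the sheaves $R^q\pi_*\wedge^pE$ are the graded pieces of the canonical extensions \cite{St}. By Schmid's estimates \cite{Sc} (see also \cite{EFM}), a frame $\sigma$ at $0$ of the determinant of cohomology $\lambda(\xi(E))$ satisfies
\begin{equation}\label{schmid}
\log\|\sigma\|^2_H=O(\log\log|s|^{-1}).
\end{equation}
The same holds for the family of fixed loci. Likewise a frame $\eta$ of $\pi_*\det E$ satisfies $\log\|\eta\|^2\sim0$.

The next theorem is an equivariant counterpart of the asymptotics of BCOV invariants in \cite{EFM}. The use of the immersion formula in its first step is due to Bismut \cite{Bi2} and Yoshikawa \cite{Y2}.

\begin{thm}\label{degen}
Let $\cx$ be a good model with unipotent monodromies as above. Let $\eta$ be a meromorphic section of $\pi_*\det E$ near $0$ with $\log\|\eta\|^2\sim0$. Let $b_i$ be its order along $D_i$ as a section of $\det E$. Then
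\[\log\tau(X_s,\iota)\sim\int_{D^\iota}\varphi\,d\chi,\]
where the integral is taken with respect to the Euler characteristic, and
\[4\varphi(x):=\begin{cases}
-b_i&\text{if $x$ lies only on $D_i$, and }\epsilon_i=1,\\
3-\frac{m_i}{m_j}-\frac{m_j}{m_i}&\text{if $x$ lies exactly on $D_i,D_j$, and }\epsilon_i=\epsilon_j=1,\\
1-\frac{m_j}{m_i}&\text{if $x$ lies exactly on $D_i,D_j$, and }\epsilon_i=-1,\ \epsilon_j=1,\\
1&\text{if $x$ lies exactly on $D_i,D_j$, and }\epsilon_i=\epsilon_j=-1,\\
0&\text{otherwise.}
\end{cases}\]
\end{thm}

Note that $\varphi$ does not involve $n$. We first record the Chern classes of $T^+$ on the strata.

\begin{lemma}\label{strata}
Let $Z$ be a connected component of the intersection of $\cx^\iota$ with some (possibly none) of the $D_i$. Suppose $Z$ is contained in exactly $c\geq1$ of the $D_i$, and let $Z^\circ$ be the complement in $Z$ of the others. Then $T^+|_Z$ has rank $\dim Z+c-1$, and
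\[\int_Zc_{\dim Z}(T^+)=\chi(Z^\circ).\]
If $c=1$ and $Z\subset D_i$, then $D_i|_Z=-\sum_{j\neq i}\frac{m_j}{m_i}D_j|_Z$ in $H^2(Z,\bq)$.
\end{lemma}
\begin{proof}
In the coordinates above, $\Omega^1_\cx(\log D)^+$ is spanned by all the $dz_i/z_i$ and by the differentials of the remaining invariant coordinates. Taking residues along the $c$ divisors containing $Z$ gives
\[0\to\Omega^1_Z(\log(Z\setminus Z^\circ))\to\Omega^1_\cx(\log D)^+|_Z\to\mo_Z^{\oplus c}\to0.\]
The bundle $E^+|_Z$ is the quotient of the middle term by the trivial line spanned by $ds/s$. The logarithmic Gauss--Bonnet formula gives the first assertion. The second holds because $\sum m_jD_j$ is a fibre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degen}]
Let $W$ be the union of the components of $\cx^\iota$ which dominate $B$. Its general fibre is $L_s$. Let $V$ run through the components of $\cx^\iota$ contained in $D$. Put $W_i:=W\cap D_i$ and $W_{ij}:=W_i\cap D_j$. A point of $D^\iota$ lies on $W$ exactly when all its signs are $1$. The divisors containing a given $V$ are exactly those with sign $-1$ along $V$.

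Choose a K\"ahler metric on $\cx$ and a smooth metric $h$ on $T$. By the proof of Theorem \ref{intro1}, we may compute $\tau(X_s,\iota)$ with $h$. Throughout, $\xi:=\xi(E)$ carries the metrics induced by $h$.

\smallskip
\emph{Step 1: the components in the fibre.} On $B\times B$, give the line bundle of the diagonal a smooth metric such that its canonical section has norm $|w-s|$ near $(0,0)$. Apply (Q3) to $X_s\subset\cx$ with $N=\pi^*\mo_B(s)$. Then $F=T\cx-\pi^*TB$, with a flat metric on $TB$ near $0$.

The identification of lines in (Q3) comes from the graph of $\pi$ in $\cx\times B$, so it is holomorphic over all of $B$. The metric $\|\cdot\|_\cx$ is smooth at $0$, by (Q2) for $\cx\times B\to B$. The term $R$ is constant. Up to a bounded function, the integral in (Q3) is the potential of the direct image of the top-degree part of $\Td_\iota(T\cx)\ch_\iota(\xi)$, restricted to a small disc. Only the $V$ contribute to the mass at $0$. Lemma \ref{order}(1) gives
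\begin{equation}\label{step1}
\log\|\sigma\|^2_F\sim-\sum_V\int_V\Td_\iota(T\cx)\ch_\iota(\xi).
\end{equation}

\emph{Step 2: passing from $F$ to $T$.} Near $D$ define
\[G:=\big\{(\alpha,(f_i))\in\Omega^1_\cx(\log D)\oplus\mo^{\oplus m}:\ \mathrm{Res}_{D_i}\alpha=f_i|_{D_i}\text{ for all }i\big\}.\]
There are exact sequences of equivariant vector bundles
\begin{equation}\label{three}
\begin{gathered}
0\to\Omega^1_\cx\to G\to\mo^{\oplus m}\to0,\\
0\to\textstyle\bigoplus_i\mo(-D_i)\to G\to\Omega^1_\cx(\log D)\to0,\\
0\to\mo\cdot ds/s\to\Omega^1_\cx(\log D)\to E\to0.
\end{gathered}
\end{equation}
Choose smooth metrics on the new bundles, with the trivial metrics on $\mo$ and $\mo\cdot ds/s$. Outside $D$ we have $G=\Omega^1_\cx\oplus\mo^{\oplus m}$. There the first two sequences are the two split sequences of this decomposition, and the third is the conormal sequence of the fibres.

So the Bott--Chern class comparing $F$ with $(T,h)$ can be computed in two stages. The duals of (\ref{three}) take $F$ to
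\[T+\sum_i\big(\mo(D_i)-\mo\big)+\big(\mo\cdot s\partial_s-\mo\cdot\partial_s\big).\]
Then the canonical isomorphisms outside $D$ remove the brackets.

The first stage contributes a form which is smooth on $W$ near $D$. Its fibre integrals are bounded, because the $L_s$ have constant volume. Let $s_i$ be the canonical section of $\mo(D_i)$, and write $D_i$ also for its Chern form. By the product rule, the second stage contributes to $\log\|\sigma\|^2_h-\log\|\sigma\|^2_F$ the term
\[-\int_{L_s}\Psi(T)\Big(\sum_i\theta_i\log\|s_i\|^2-\frac12\log|s|^2\prod_j\Td(D_j)\Big),\]
where
\[\theta_i:=\frac{\Td(D_i)-1}{D_i}\prod_{j<i}\Td(D_j)=\frac12+\frac{D_i}{12}+\frac14\sum_{j<i}D_j+\cdots.\]
By Lemma \ref{psi}, the only part of $\Psi(T)$ of degree at most $n$ on $W$ is $-c_{n-1}(T^+)$. The $D_j$ are cohomologically trivial on $L_s$, so the term with $\log|s|^2$ vanishes. Lemmas \ref{order}(2) and \ref{strata} give $\log\|\sigma\|^2_h-\log\|\sigma\|^2_F\sim\kappa$, where
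\begin{equation}\label{step2}
\kappa:=\sum_i\int_{W_i}c_{n-1}(T^+)\theta_i=\frac1{12}\sum_{i<j}\Big(3-\frac{m_i}{m_j}-\frac{m_j}{m_i}\Big)\chi(W_{ij}^\circ).
\end{equation}

\emph{Step 3: evaluation of (\ref{step1}).} By (\ref{three}), in the cohomology of $V$ we have
\[\Td_\iota(T\cx)\ch_\iota(\xi)=\Psi(T)\prod_{D_i\supset V}\frac1{1+e^{-D_i}}\prod_{D_j\not\supset V}\Td(D_j).\]
Suppose $V$ lies in $c$ of the divisors. By Lemmas \ref{psi} and \ref{strata}, $\Psi(T)|_V=-c_{\dim V+c-2}(T^+)$. So $V$ contributes $0$ to (\ref{step1}) if $c\geq3$, and $\frac14\chi(V^\circ)$ if $c=2$. If $c=1$ and $V\subset D_i$, it contributes
\[\frac14\int_Vc_{\dim V-1}(T^+)\sum_jD_j=\frac14\sum_{j\neq i}\Big(1-\frac{m_j}{m_i}\Big)\chi\big((V\cap D_j)^\circ\big).\]
These are the fourth and third lines in the definition of $\varphi$.

\smallskip
\emph{Step 4: the sum.} By (\ref{schmid}), the order of $\log\ct(X_s,\iota,h)$ is the sum of (\ref{step1}) and $\kappa$. Steps 1 and 2 also apply to $W\to B$ with the identity involution, whose relative logarithmic tangent bundle is $T^+|_W$. There is no component $V$ in this case, so $\log\ct(L_s,\mathrm{id},h)\sim\kappa$. The total $3\kappa$ is the second line of $\varphi$. Finally, Lemmas \ref{order}(2) and \ref{strata} give
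\[-\frac14\int_{L_s}c_n(T^+,h)\log\frac{|\eta|_h^2}{\|\eta\|^2}\sim-\frac14\sum_ib_i\chi(W_i^\circ),\]
which is the first line.
\end{proof}

\begin{example}
Let $n=1$, and suppose the only singular point of the special fibre is given by $z_1^2+z_2^2+z_3^2=s^2$. Blowing it up gives two reduced components meeting along a conic. If $\iota(z)=-z$, this conic is fixed with both signs $-1$. If $\iota(z)=(z_1,z_2,-z_3)$, it contains two fixed points with both signs $1$, and the rest of the fixed locus in the exceptional quadric is $\bc^*$. In both cases $\log\tau\sim\frac12$.
\end{example}

\section{Proof of the main theorem.}

Write $L_n$ for the fixed locus of $\iota^{[n]}$. Define a function on $\cm^\circ$ by
\[u_n:=\log\tau(S^{[n]},\iota^{[n]})-a_n(r)\log\tau(S,\iota).\]
It is continuous, by Proposition \ref{variation} applied to local universal deformations of $(S,\iota)$. We have to show that it is constant.

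\subsection{The curvature on Hilbert schemes.}

\begin{lemma}\label{motive}
Let $S$ be a smooth quasi-projective surface over an algebraically closed field of characteristic $0$. Let $\iota$ be an involution whose fixed locus $C$ is a curve or empty, and put $Y:=S/\iota$. In the Grothendieck ring of varieties with the class $\bl$ of the affine line inverted,
\[\sum_{n\geq0}[L_n]q^n=\prod_{k\geq1}(1-q^{2k-1})^{-\bl^{k-1}[C]}(1-q^{2k})^{-\bl^{k-1}[Y]},\]
where $(1-q)^{-[Z]}:=\sum_m[\mathrm{Sym}^mZ]q^m$.
\end{lemma}
\begin{proof}
Let $P(q)$ be the generating series of invariant subschemes of $\mathbb A^2$ supported at the origin, for the involution $(x,y)\mapsto(x,-y)$. Separate an invariant subscheme of $S$ into its parts on and off $C$. By \cite{GLM} and G\"ottsche's formula \cite{Go} for $Y\setminus C$, we have in terms of the power structure
\begin{equation}\label{power}
\sum_n[L_n]q^n=P(q)^{[C]}\prod_k(1-q^{2k})^{-\bl^{k-1}([Y]-[C])}.
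\end{equation}

We compute the left side for $\mathbb A^2$, using a one-dimensional torus with weights $0<w_x\ll w_y$. Every point has a limit, so the smooth variety $L_n$ has one Bia\l ynicki-Birula cell for each monomial ideal. A box with arm $a$ in the $y$-direction and leg $l$ in the $x$-direction gives the tangent weights $(a+1)w_y-lw_x$ and $-aw_y+(l+1)w_x$. The first is positive, and it is tangent to $L_n$ exactly when $a$ is odd. The second is positive exactly when $a=0$, and it is then tangent to $L_n$. So a column of height $j$ contributes $1+\lfloor j/2\rfloor$ to the dimension of the cell. The series is $\prod_j(1-\bl^{1+\lfloor j/2\rfloor}q^j)^{-1}$.

Here $[C]=\bl$ and $[Y]=\bl^2$. Hence (\ref{power}) gives
\[P(q)=\prod_k(1-q^{2k-1})^{-\bl^{k-1}}(1-q^{2k})^{-\bl^{k-1}}.\]
Substituting this in (\ref{power}) proves the lemma.
\end{proof}

For a K3 surface we have $\chi(C)=2r-20$ and $\chi(Y)=r+2$. Therefore $\sum_n\chi(L_n)q^n=Z_r(q)$.

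\begin{prop}\label{harm}
We have $dd^cu_n=0$ on the base of every smooth projective family of pairs of type $M$ over a smooth algebraic variety.
\end{prop}
\begin{proof}
For a polarizable variation of Hodge structure $H$ put $\omega(H):=\sum_pp\,c_1(\mathrm{Gr}_F^pH)$, with the Hodge metrics. Two polarizations differ by a flat automorphism, which has constant determinant on each $\mathrm{Gr}_F^p$. So $\omega$ does not depend on the polarization. By semisimplicity it is additive on the Grothendieck ring of such variations.

The map $H\mapsto\sum_pe^{pz}\ch(\mathrm{Gr}_F^pH)$, with values in forms, is a homomorphism of $\lambda$-rings. On the target, $\psi^k$ multiplies $z$ by $k$ and $(j,j)$-forms by $k^j$. The $(1,1)$-part of the image of $H$ is $z\,\omega(H)+O(z^2)$, because $\sum_pc_1(\mathrm{Gr}^p_FH)=0$. Hence $\omega$ is a derivation with respect to the rank, it is unchanged by Tate twists, and $\omega(\psi^kH)=k^2\omega(H)$. For $f=\sum_jH_jq^j$ it follows that
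\begin{equation}\label{expo}
\omega(\Exp f)=\mathrm{rk}(\Exp f)\sum_{j,k\geq1}k\,\omega(H_j)q^{jk}.
\end{equation}
For variations with an involution, the same argument with $\ch_\iota$ computes $\omega_\iota(\Exp f)$. In (\ref{expo}) the rank becomes the trace of $\iota$, and $\omega(H_j)$ becomes $\omega_{\iota^k}(H_j)$.

Put $\alpha:=c_1(H^{2,0}(S))$ and $\beta:=c_1(H^{1,0}(C))$. Then
\[\omega(S)=2\alpha,\qquad\omega_\iota(S)=-2\alpha,\qquad\omega(C)=-\beta,\qquad\omega(Y)=0.\]
Put $\Sigma_1:=\sum_kkq^k/(1-q^k)$ and $\Sigma_2(q):=\Sigma_1(q^2)$, so that $A=\Sigma_1-\Sigma_2$.

Apply Lemma \ref{motive} over the algebraic closure of the function field of the base. For each $n$, spread the identity out over a finite cover of a dense open subset, and take the weight-graded compactly supported cohomology of the fibres. This operation respects products and symmetric powers. By (\ref{expo}) and continuity,
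\begin{equation}\label{c1}
\sum_n\omega(L_n)q^n=-Z_rA\,\beta.
\end{equation}
By \cite{GS}, $\sum_nH^*(S^{[n]})q^n=\Exp\big(\sum_jH^*(S)(1-j)q^j\big)$, compatibly with families and with $\iota$. The trace of $\iota$ on it is $Z_r$ by the Lefschetz formula. So
\begin{equation}\label{c2}
\sum_n\omega_\iota(S^{[n]})q^n=2Z_r\sum_k\frac{(-1)^kkq^k}{1-q^k}\,\alpha=2Z_r(4\Sigma_2-\Sigma_1)\alpha.
\end{equation}
A $2$-form on $S$ induces a volume form on $S^{[n]}$ whose norm is a constant times the $n$-th power of its own norm. So $c_1(H^{2n,0})=n\alpha$. Logarithmic differentiation of $Z_r$ gives
\begin{equation}\label{c3}
\sum_nn\chi(L_n)q^n=Z_r\big((2r-20)A+24\Sigma_2\big).
\end{equation}
Insert (\ref{c1}), (\ref{c2}) and (\ref{c3}) in Proposition \ref{variation}. Since $2(4\Sigma_2-\Sigma_1)-6\Sigma_2=-2A$, we obtain
\[\sum_{n\geq1}dd^c\log\tau(S^{[n]},\iota^{[n]})\,q^n=-Z_rA\Big(\frac{r-6}2\alpha+2\beta\Big).\]
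The proposition follows from (\ref{an}) and $a_1=1$.
\end{proof}

\subsection{Two universal series.}

A \emph{nodal family} is a flat projective family $\cs\to B$ over a pointed smooth projective curve $(B,0)$, with a fibrewise involution, such that the general fibre is a K3 surface with antisymplectic involution, and $S_0$ is a K3 surface whose only singularity is one node $o$.

Embed the germ $(\cs,o)$ equivariantly in $\bc^3\times B$, with a linear action on $\bc^3$. Its equation can be chosen to be an eigenfunction of $\iota$. It is then invariant, since a nondegenerate quadratic form in three variables cannot be anti-invariant. By the equivariant Morse lemma with a parameter, the germ is
\begin{equation}\label{germ}
z_1^2+z_2^2+z_3^2=s^N
\end{equation}
for some $N\geq1$, with $\iota$ diagonal. As $\iota$ is antisymplectic, its determinant is $-1$. We say the family is of the \emph{first kind} if $\iota(z)=(z_1,z_2,-z_3)$, and of the \emph{second kind} if $\iota(z)=-z$.

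\begin{prop}\label{univ}
There are series $P_1,P_2\in\bq[[q]]$, independent of $M$, with the following property. For every nodal family of the $j$-th kind with local equation (\ref{germ}), and every $n$,
\[u_n\sim N\cdot\mathrm{Coeff}_{q^n}\big(Z_r(q)P_j(q)\big).\]
\end{prop}
\begin{proof}
Fix $n_0$ and consider $n\leq n_0$. A base change multiplies both $N$ and the order of $\log\tau$ by the ramification index. So we may assume that the monodromies on $H^*(S_s^{[n]})$ and on the cohomology of the fixed loci are unipotent. When comparing two families of the same kind, we may also assume that they have the same $N$.

Let $\hh^n$ be the closure, in the relative Hilbert scheme of $n$ points of $\cs/B$, of the part lying over the smooth fibres. Resolve $\hh^n$ and then principalize the ideal of the fibres lying over singular surfaces. We use algorithms which are functorial for smooth morphisms, also of complex analytic spaces \cite{Te1,Te2}. Then blow up the strata of these fibres in order of increasing dimension, so that $\iota$ exchanges no two branches through a point. This gives a good model $\cx^n\to\hh^n$.

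Choose a generator of the relative dualizing sheaf of $\cs$ near $S_0$. Its $L^2$ norm has a finite nonzero limit, since a node is a canonical singularity. So the induced volume form $\eta_n$ on $S_s^{[n]}$ satisfies the hypothesis of Theorem \ref{degen}. Let $\kappa_n$ be the order of $\log\tau(S_s^{[n]},\iota^{[n]})$ given by that theorem.

Put $U:=S_0\setminus\{o\}$. Write a fixed point of $\hh^n$ over $0$ as $\zeta=\zeta_0\sqcup\zeta'$, with $\zeta_0$ of length $k$ supported at $o$ and $\zeta'\in U^{[n-k]}$. The relative Hilbert scheme is smooth over $B$ at $\zeta'$. So there is an equivariant isomorphism of analytic germs over $B$,
\[(\hh^n,\zeta)\cong(\hh^k,\zeta_0)\times(\bc^{2n-2k},0).\]
Under it, $\eta_n$ is a unit times the product of $\eta_k$ and the standard volume form. By functoriality, $\cx^n$ is over this germ the product of $\cx^k$ and $\bc^{2n-2k}$. This identification preserves the numbers $m_i,\epsilon_i,b_i$, and hence the function $\varphi$.

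Let $\rho_k$ be the integral of $\varphi\,d\chi$ over the fixed points of $\cx^k$ which lie above subschemes supported at $o$, and put $\rho_0=0$. Fubini's theorem for the Euler characteristic, applied to the map to $\zeta'$, gives
\[\kappa_n=\sum_k\rho_k\,\chi\big((U^{[n-k]})^\iota\big).\]

The number $\rho_k$ depends only on the germ (\ref{germ}) and its involution. Indeed, these determine a neighbourhood of the relevant locus in $\cx^k$. Multiplying the generator of the dualizing sheaf by a unit $f$ near $o$ multiplies $\eta_k$ by the unit $\prod_{i=1}^kf(x_i)$, and this does not change the $b_i$.

We have $\chi(U)=22$. In a small ball around $o$, the fixed curve of $S_s$ is an annulus or empty, and that of $U$ is two punctured discs or empty. Hence $\chi(U^\iota)=2r-20$ and $\chi(U/\iota)=r+1$. By Lemma \ref{motive},
\[\sum_n\frac{\kappa_n}Nq^n\equiv Z_r(q)\cdot\prod_{k\geq1}(1-q^{2k})\cdot\sum_k\frac{\rho_k}Nq^k\pmod{q^{n_0+1}}.\]
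Since $n_0$ is arbitrary, the series $R_j:=Z_r^{-1}\sum_n(\kappa_n/N)q^n$ is the same for any two families of the $j$-th kind. Its linear coefficient is $\kappa_1/N$. Put $P_j:=R_j-R_j'(0)A$.
\end{proof}

\subsection{The final proof.}

We need two facts on $\cm$. The first is a standard consequence of the Torelli theorem; compare \cite[\S2]{Y1}.

\begin{lemma}\label{models}
Let $p\in\cm$ be the image of a point $x\in\Omega_\Lambda$ lying on at most one hyperplane $\delta^\perp$. Then some finite cover of $\cm$ carries a flat projective family of surfaces with involution, whose smooth fibres are the pairs of type $M$ with the given periods. It can be chosen so that the fibre at a point above $p$ is smooth if $p\in\cm^\circ$, and is a K3 surface with exactly one node otherwise. In the latter case the nearby fibres outside the discriminant are smooth.
\end{lemma}
\begin{proof}
The roots of the K3 lattice which are orthogonal to $x$ and do not lie in $\Lambda$ define a locally finite set of walls in the positive cone of $M$. Choose a primitive $h\in M$ in this cone and outside these walls.

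A subgroup of finite index of $O(\Lambda)$ extends to the K3 lattice by the identity on $M$. So a finite cover of $\cm$ maps to the period space of $h$-polarized K3 surfaces, and this map is algebraic by Borel's theorem. That period space is the coarse space of the separated Deligne--Mumford stack of polarized K3 surfaces with rational double points. After a further finite normal cover we get a family.

The singularities of a fibre are described by the roots orthogonal to $h$ and to the period. At $x$ there are no such roots, or only $\pm\delta$. This gives the assertions on singularities. The isometry $\mathrm{id}_M\oplus(-\mathrm{id}_\Lambda)$ preserves $h$ and the Hodge structures. By the Torelli theorem it defines an involution of the generic fibre, after one more finite normal cover if necessary. This involution extends to the family, because the scheme of polarized automorphisms is finite over the base.
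\end{proof}

Let $\cm^*$ be the Baily--Borel compactification. It is normal and projective. Its boundary has dimension at most one, and hence codimension at least two if $r\leq17$.

\begin{lemma}\label{boundary}
If $r=18$ or $19$, the boundary of $\cm^*$ has at most one irreducible component.
\end{lemma}
\begin{proof}
Denote by $\mathbb U$ the hyperbolic plane. The even $2$-elementary lattices of signature $(1,1)$ are $\mathbb U$, $\mathbb U(2)$ and $\langle2\rangle\oplus\langle-2\rangle$.

Let $v\in\Lambda$ be primitive and isotropic. Then $(v,\Lambda)$ is $\bz$ or $2\bz$. In the first case choose $w\in\Lambda$ with $(v,w)=1$. In the second choose $w\in2\Lambda^\vee\subset\Lambda$ with $(v,w)=2$. The lattice $H:=\bz v+\bz w$ is unimodular in the first case. In the second it is twice a unimodular lattice, and $(H,\Lambda)\subset2\bz$. In both cases $\Lambda=H\oplus K$ with $K$ even and $2$-elementary.

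Let $r=18$. Then $K$ is one of the three lattices above. Each has a reflection in a negative vector which exchanges its two isotropic lines. So $v$ lies in two rational isotropic planes, and they are exchanged by an isometry preserving the components of $\Omega_\Lambda$. Any two isotropic planes from opposite rulings meet in a line. Hence all rational isotropic planes are equivalent, and the boundary is the closure of one curve.

Let $r=19$. Then $K=\langle2\rangle$. If $H\cong\langle2\rangle\oplus\langle-2\rangle$, adding a generator of $K$ to $w$ turns $H$ into $\mathbb U(2)$. So $v$ is a standard isotropic vector of $\mathbb U\oplus\langle2\rangle$ or of $\mathbb U(2)\oplus\langle2\rangle$, according to the discriminant of $\Lambda$. Thus all such $v$ are equivalent. Moreover $\mathrm{id}_H\oplus(-\mathrm{id}_K)$ fixes $v$ and exchanges the components of $\Omega_\Lambda$. So there is one cusp.
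\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $r=20$, then $\cm$ is a point. Assume $r\leq19$. By Lemma \ref{models} and Proposition \ref{harm}, $u_n$ is pluriharmonic on a dense Zariski open subset of $\cm^\circ$. Being continuous, it is pluriharmonic on the whole smooth locus of $\cm^\circ$.

Let $\Gamma\subset\cm^*$ be a general complete intersection curve of very ample divisors, with $\Gamma=\cm^*$ if $r=19$. It is smooth and connected. It avoids the singular locus of $\cm^*$ and the images of the intersections of two distinct hyperplanes $\delta^\perp$. If $r\leq17$, it also avoids the boundary.

Let $p\in\Gamma\setminus\cm^\circ$. By Lemma \ref{models}, a finite cover of an open part of $\Gamma$ carries a family of pairs $(S,\iota)$. After base change, completion and equivariant resolution, Theorem \ref{degen} applies above $p$ to this family and to its Hilbert schemes. Since $u_n$ is harmonic, in a local coordinate $w$ at $p$ we get
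\[u_n=\gamma_p\log|w|^2+(\text{a harmonic function})\]
for some $\gamma_p\in\bq$. The residue theorem for $\partial u_n$ gives
\begin{equation}\label{res}
\sum_p\gamma_p=0.
\end{equation}
If $p$ lies on the discriminant, Lemma \ref{models} provides a nodal family over a cover of $\Gamma$, with $0$ above $p$. Let $j$ be its kind. By Proposition \ref{univ}, $\gamma_p$ is a positive multiple of $\mathrm{Coeff}_{q^n}(Z_rP_j)$.

\smallskip
\emph{Step 1: $P_1=0$.} Take a Lefschetz pencil of plane sextics. Pull it back by a double cover of $\p^1$ branched at two smooth members. The double planes branched along these sextics then form a projective family with $r=1$. It has singular fibres, and at each of them it is a nodal family of the first kind with $N=1$. By Proposition \ref{harm} and the residue theorem on the base, $\mathrm{Coeff}_{q^n}(Z_1P_1)=0$ for all $n$. Since $Z_1$ is invertible, $P_1=0$.

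\smallskip
\emph{Step 2: $P_2=0$.} Take for $M$ the type of the Enriques involutions, so $r=10$ and $C$ is empty. The discriminant is a nonempty divisor, so $\Gamma$ meets it. Every nodal family of this type is of the second kind, since a family of the first kind has fixed points on the nearby fibres. By (\ref{res}), $\mathrm{Coeff}_{q^n}(Z_{10}P_2)=0$ for all $n$. Hence $P_2=0$.

\smallskip
\emph{Step 3: arbitrary $M$.} We now have $\gamma_p=0$ at all points of $\Gamma$ on the discriminant. If $r\leq17$, there are no other points to consider. If $r=19$, there is at most one other point by Lemma \ref{boundary}, and (\ref{res}) gives $\gamma_p=0$ there. If $r=18$, then $\Gamma$ meets the irreducible boundary curve transversally at general points. At such a point, $2\pi i\gamma_p$ is the integral of the closed form $\partial u_n$ over a small loop around the boundary curve. These loops are homologous in the smooth locus of $\cm^\circ$. So these $\gamma_p$ are equal, and they vanish by (\ref{res}).

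Thus $u_n$ extends to a harmonic function on the compact curve $\Gamma$, and it is constant there. Two general points of $\cm^\circ$ lie on such a curve. By continuity $u_n$ is constant on $\cm^\circ$.
\end{proof}

\end{document}
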